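\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\frg}{\mathfrak g}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\md}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Equations of linear subvarieties along invariant measures]{Equations of linear subvarieties along invariant measures of straight-line flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
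Let $M$ be a linear subvariety, with complex coefficients, of a stratum of meromorphic differentials. Benirschke, Dozier and Grushevsky proved that horizontal nodes tied together by the equations of $M$ have proportional periods. We extend this from nodes to cylinders and ergodic measures of straight-line flows, in arbitrary directions and at any point of $M$, provided that they can be stretched simultaneously inside $M$. This hypothesis holds for horizontal nodes and cannot be dropped. We determine the structure of the resulting space of deformations. For real coefficients, this extends the cylinder deformation theorem to all ergodic components of finite area. The main step is to show that the twist along such measures lies in the Lie algebra of the algebraic monodromy group of $M$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\mathcal M_{g,n}(\mu)$ be the stratum of flat surfaces $(X,\omega)$ of type $\mu=(m_1,\dots,m_n)$. We write $P\subset X$ for the set of poles, which may be empty, and $Z$ for the set of marked points with $m_i\ge0$, which we assume is not. Period coordinates identify the stratum locally with
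\[
H:=H^1(X\setminus P,Z;\CC).
\]
A \emph{linear subvariety} is a closed algebraic subvariety $M$ of the stratum that is locally a finite union of complex linear subspaces of $H$. Examples include the $\GL^+(2,\RR)$-orbit closures in holomorphic strata \cite{EM,EMM,Fil}, Hurwitz spaces, and loci of canonical covers of $k$-differentials. We fix a point $(X,\omega)\in M$ and a local branch $V\subseteq H$ of $M$ at this point. A \emph{defining equation} is a class $F\in H_1(X\setminus P,Z;\CC)$ that annihilates $V$.

Building on \cite{Ben}, Benirschke, Dozier and Grushevsky \cite{BDG} studied the defining equations near the boundary of the multi-scale compactification \cite{BCGGM}. They showed that horizontal nodes linked by the equations have proportional periods on $M$ \cite[Thm.~1.1]{BDG}. From this they deduced that Wright's cylinder deformation theorem \cite{Wri} holds for real-linear subvarieties of meromorphic strata \cite[Thm.~1.9]{BDG}.

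Their arguments use Dehn twists, and so concern closed curves. A straight-line flow can also have minimal components, each of which may carry several ergodic measures. These measures define deformations too, the tremors of Chaika, Smillie and Weiss \cite{CSW}. In this paper we prove both theorems for such measures.

\subsection*{Defining equations and invariant measures}
We consider two kinds of finite measures, each invariant under the straight-line flow in some direction. A \emph{periodic measure} is the area measure of an open flat cylinder of finite height, not necessarily maximal. An \emph{aperiodic measure} is an ergodic measure on a minimal component; it may be singular with respect to area. A \emph{system} is a collection $\nu_1,\dots,\nu_k$ of such measures, with directions $\theta_j$ and carried by open cylinders or components $R_j$, such that for $i\ne j$ either $R_i\cap R_j=\emptyset$, or $\nu_i,\nu_j$ are non-proportional measures for the same flow on the same minimal component.

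The transverse measure of $\nu_j$ defines a real class $\beta_j\in H$. Its asymptotic cycle is the functional $\lambda_j(v):=\int_Xv\wedge\beta_j$ on $H$. For a cylinder, $\lambda_j$ is the height times the period over the core curve. The \emph{twist space} of the system is
\[
T:=\Big\{\tau\in\CC^k:\ \sum_j\tau_je^{i\theta_j}\beta_j\in V\Big\}.
\]
The real part of $\tau_j$ shears the surface along $\nu_j$, and the imaginary part stretches it. We call the system \emph{stretchable} if $T$ contains a vector with $\Im\tau_j>0$ for all $j$.

We say that $F$ \emph{crosses} $\nu_j$ if $\beta_j(F)\neq0$. Among the non-empty sets of the form $\{j:F\text{ crosses }\nu_j\}$, with $F$ a defining equation, consider the minimal ones. As in \cite{BDG}, the equivalence relation they generate is called being \emph{$M$-cross-related}. We call $\nu_i$ and $\nu_j$ \emph{$M$-proportional} if $\lambda_i|_V$ and $\lambda_j|_V$ are proportional.

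\begin{thm}[Periods over asymptotic cycles are proportional]\label{thm:prop}
Let $M$ be any linear subvariety, and consider a stretchable system at any point of $M$. Then $M$-cross-related measures are $M$-proportional.

Conversely, if $\nu_i$ is aperiodic and is $M$-proportional to $\nu_j$, $j\neq i$, then $\nu_j$ is aperiodic and some defining equation crosses exactly $\nu_i$ and $\nu_j$.
\end{thm}

Near a boundary point of $M$, the cylinders around the horizontal nodes form a stretchable system, so \cite[Thm.~1.1]{BDG} is a special case (Remark~\ref{rem:BDG}). Without stretchability the statement is false, even for three disjoint cylinders on an orbit closure in genus two (Example~\ref{exa:triangle}).

Theorem~\ref{thm:prop} follows from a description of $T$. For a class $\calC\subseteq\{1,\dots,k\}$ of $M$-proportionality, let $T_\calC\subseteq T$ consist of the vectors supported on $\calC$.

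\begin{thm}[Structure of the twist space]\label{thm:structure}
For a stretchable system the following hold.
\begin{enumerate}
\item $T=\bigoplus_\calC T_\calC$. Each $T_\calC$ is defined over $\RR$ and contains a real vector with $\tau_j>0$ for all $j\in\calC$.
\item If $\calC$ consists of cylinders, of moduli $\md_j$, then $T_\calC$ is defined over $\QQ$ in the coordinates $\md_j\cdot\tau_j$.
\item Otherwise all measures in $\calC$ are aperiodic, and $\dim T_\calC=1$.
\end{enumerate}
\end{thm}

Thus each class can be sheared and stretched on its own, with suitable positive weights, without leaving $M$. Every rational subspace containing a positive vector occurs in (2); see Example~\ref{exa:torus}. For parallel cylinders on orbit closures in holomorphic strata, twist spaces were studied in \cite{Wri,MW,AW}.

\subsection*{The deformation theorem}
The \emph{horizontal system} of $(X,\omega)$ consists of the maximal horizontal cylinders of finite height, together with the ergodic components of the area measure on the horizontal minimal components. Each of its measures is the restriction of area to an invariant set $A_j$. For real coefficients this system needs no hypothesis and no weights.

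\begin{thm}[Deformation of ergodic components]\label{thm:real}
Let $M$ be a linear subvariety of a holomorphic or meromorphic stratum, defined by equations with real coefficients. Then the horizontal system of every $(X,\omega)\in M$ is stretchable. For every class $\calC$ and all $s,t\in\RR$, applying
$\left(\begin{smallmatrix}1&s\\0&e^t\end{smallmatrix}\right)$
on $\bigcup_{j\in\calC}A_j$ and the identity elsewhere gives a flat surface in $M$.
\end{thm}

By Theorem~\ref{thm:structure}(3), the class of a cylinder consists exactly of the cylinders $M$-parallel to it. So this contains the cylinder deformation theorems of \cite{Wri} and \cite{BDG}, which the proof does not use. In general the deformed set and its complement can both be dense in $X$.

\subsection*{Holomorphic strata}
For orbit closures in the minimal stratum, the relations among horizontal vanishing cycles are generated by pairwise proportionalities \cite[Thm.~1.10]{BDG}. This fails in other strata, and finding a general statement was left open there. It turns out that only homological relations have to be added.

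\begin{thm}\label{thm:hol}
Let $M$ be a linear subvariety, with complex coefficients, of any holomorphic stratum, and consider a stretchable system.
\begin{enumerate}
\item Each $T_\calC$ has one-dimensional image in $H^1(X;\CC)$.
\item Every linear relation among the $\lambda_j$ that holds on $M$ is a sum of a relation in $H_1(X;\CC)$ and of pairwise proportionalities that hold on $M$.
\end{enumerate}
\end{thm}

For cylinders on orbit closures, part (1) is \cite[Thm.~1.5]{MW}.

\subsection*{Monodromy}
Write $|\nu_j|$ for the mass of $\nu_j$, and define an endomorphism of $H$ by
\begin{equation}\label{eq:N}
N(\tau)v:=\sum_j\tau_j\frac{\lambda_j(v)}{|\nu_j|}\,\beta_j .
\end{equation}
For a cylinder, the $j$-th term is a multiple of the logarithm of a Dehn twist. An aperiodic measure provides no such mapping class, but the following holds nevertheless.

\begin{thm}[Monodromy along invariant measures]\label{thm:mono}
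Let $\frg$ be the Lie algebra of the Zariski closure in $\GL(H)$ of the monodromy group of the branch $V$ of $M$. For a stretchable system,
$T=\{\tau\in\CC^k:N(\tau)\in\frg\}$.
\end{thm}

We prove this by showing that $N(\tau)$ is the leading term of the period matrix along a stretching ray, and then applying the theorem of the fixed part. The first step is an analogue of Walsh's formula for extremal length along Teichm\"uller rays \cite{Wal}; compare also McMullen's work on ergodic components \cite{McM}. The second is in the spirit of Andr\'e \cite{And}, and of Filip's use of mixed Hodge structures over orbit closures \cite{Fil}.

Our method needs a stretching direction. In particular, for real $M$ we do not determine which \emph{signed} horizontal measures are tangent to $M$ when they have parts singular with respect to area.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:setup} sets up the deformations and recalls the Hodge theory we need.
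\item Section~\ref{sec:ray} computes the periods along a stretching ray.
\item Section~\ref{sec:mono} proves Theorem~\ref{thm:mono}.
\item Section~\ref{sec:twist} proves Theorems~\ref{thm:prop}--\ref{thm:hol}.
\item Section~\ref{sec:examples} treats boundary points and gives the counterexamples.
\end{itemize}

\section{Notation and setup}\label{sec:setup}

\subsubsection*{Cohomology}
Put $W_1:=H^1(X,Z;\CC)\subseteq H$ and $H':=H^1(X;\CC)$, and let $W_0$ be the kernel of $W_1\to H'$. We write $[v]\in H'$ for the image of $v\in W_1$, and $V'$ for the image of $V\cap W_1$. On $H'$ we use the Hermitian form $h(u,u'):=i\int_Xu\wedge\overline{u'}$.

\subsubsection*{Invariant measures}
The saddle connections in a given direction cut $X\setminus P$ into finitely many pieces. These are cylinders of finite height, minimal components of finite area, half-infinite cylinders around simple poles, and \emph{free components}, in which all but finitely many leaves run from a pole to a pole \cite[Sec.~5]{Tah}. A minimal component carries finitely many ergodic probability measures \cite{Kat}. They are mutually singular and give no mass to any leaf.

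On $R_j$ we always use coordinates with $e^{-i\theta_j}\omega=dx+i\,dy$, and write $1$-forms as $\alpha=\alpha_xdx+\alpha_ydy$. Locally $\nu_j=dx\otimes\beta_j$, where $\beta_j$ is the derivative of a continuous non-decreasing function of $y$. Extended by zero, $\beta_j$ is a closed current on $X$ with continuous local primitives, and it vanishes near $P$. Its periods define the class $\beta_j\in W_1$. If $\alpha$ is a closed form representing $v$, then $\lambda_j(v)=\int\alpha_x\,d\nu_j$. In particular
\begin{equation}\label{eq:Nomega}
\lambda_j(\omega)=e^{i\theta_j}|\nu_j|\neq0,\qquad N(\tau)\omega=\sum_j\tau_je^{i\theta_j}\beta_j .
\end{equation}
Both $\lambda_j$ and $N(\tau)$ kill $W_0$, so they induce maps on $H'$.

\begin{lm}\label{lm:positive}
Suppose that all $\tau_j$ are positive, or that all have positive imaginary part. Then $N(\tau)$ acts on $H'$ with kernel $\bigcap_j\ker\lambda_j$, and its image is the span of the $[\beta_j]$. Moreover $h(N(\tau)u,u)\neq0$ for $u$ outside the kernel.
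\end{lm}
\begin{proof}
We have $\int_X\bar u\wedge N(\tau)u=\sum_j\tau_j|\lambda_j(u)|^2/|\nu_j|$, which vanishes only if all $\lambda_j(u)$ do. So the kernel is the symplectic complement of the span of the $[\beta_j]$, and the image is determined by counting dimensions.
\end{proof}

\begin{lm}\label{lm:rational}
If $t_j\in\CC$ and $\sum_jt_j[\beta_j]\in H^1(X;\QQ)$, then $t_j=0$ for every aperiodic $\nu_j$.
\end{lm}
\begin{proof}
By taking real and imaginary parts and scaling, we may assume that the $t_j$ are real and the class is integral. The current $\sum t_j\beta_j$ then has a continuous primitive $X\to\RR/\ZZ$. On a minimal component $R$ of the system the primitive is constant along a dense leaf, hence constant. Thus $\sum_{R_j=R}t_j\nu_j=0$, and these measures are mutually singular.
\end{proof}

\subsubsection*{Deformations}
Let $\Im\tau_j\ge0$ for all $j$. If every $\nu_j$ is the restriction of area to an invariant set, we allow $\Im\tau_j>-1$. Let $X_\tau$ be the flat surface with the same underlying topological surface as $X$, whose charts are the local primitives of $\omega+\sum\tau_je^{i\theta_j}\beta_j$. Up to rotation, on $R_j$ these charts have the form
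\[
(x,y)\mapsto\big(x+\psi_1(y),\,y+\psi_2(y)\big),
\]
with $\psi_1,\psi_2$ continuous and $y+\psi_2(y)$ strictly increasing. They are homeomorphisms that preserve the leaves and the length along leaves. The cone angles, the boundaries of the $R_j$, and the complement of the $R_j$ are unchanged. So $X_\tau$ lies in the same stratum, depends continuously on $\tau$, and has periods $\omega+N(\tau)\omega$.

For real $\tau$ this is the tremor construction of \cite{CSW}. The surface in Theorem~\ref{thm:real} is by definition $X_\tau$ with $\tau_j=s+i(e^t-1)$ for $j\in\calC$ and $\tau_j=0$ otherwise.

\subsubsection*{The monodromy group}
Pull $M$ back to the stratum with level three structure and normalize. This separates the linear branches. Let $B$ be the connected component containing a point $b_0$ that corresponds to $(X,\omega)$ and $V$. It is a smooth quasi-projective variety carrying a family of pointed curves. Let $\Gamma\subset\GL(H)$ be the monodromy group and $G$ its Zariski closure. Replacing $B$ by a finite \'etale cover, which does not change $\frg$, we assume that $G$ is connected. The Lie algebra $\frg$ is defined over $\QQ$. Since $V$ is the fiber of a local system on $B$, we have $\frg V\subseteq V$.

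\begin{lm}\label{lm:lift}
A path in the stratum that starts at $(X,\omega)$, and whose periods stay in the parallel transport of $V$, lifts to a path in $B$ starting at $b_0$. In particular it lies in $M$.
\end{lm}
\begin{proof}
Over a small convex period chart, $B$ is a finite disjoint union of intersections of the chart with linear subspaces. A lift that starts in one of these pieces continues in it for as long as the path stays in the chart. Now cover the path by such charts.
\end{proof}

\subsubsection*{Mixed Hodge structures}
For $b$ in the universal cover $\widetilde B$, let $\calF_b\subseteq H$ be the space of periods of the differentials on the curve $X_b$ with at most simple poles at $P$. The space $H$ carries a mixed Hodge structure with weight filtration $W_0\subseteq W_1\subseteq H$ and Hodge filtration $F^0=H$, $F^1=\calF_b$, $F^2=0$. Being of geometric origin, these form an admissible variation over $B$ \cite[Ch.~14]{PS}. We use three standard facts.
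\begin{itemize}
\item[(H1)] The image of $G$ in $\GL(H')$ is semisimple \cite[4.2.6, 4.2.9]{Del}. In particular, $H'$ is a semisimple $G$-module.
\item[(H2)] (Theorem of the fixed part.) Let $E$ be a finite direct sum of tensor products of copies of $H$ and $H^*$. Then $E^\Gamma$ is a mixed Hodge substructure of $E$ for every $b$, and its mixed Hodge structure does not depend on $b$. See \cite[Prop.~4.19]{SZ} and \cite{And}.
\item[(H3)] A mixed Hodge structure has a bigrading $I^{p,q}$, due to Deligne, with $F^p=\bigoplus_{p'\ge p,\,q}I^{p',q}$. It is compatible with morphisms, duals and tensor products \cite[Sec.~3.1]{PS}. For $H$ one has $\bigoplus_qI^{1,q}=\calF_b$ and
\[
\bigoplus_qI^{0,q}=\Lambda_b:=W_0+\overline{\calF_b\cap W_1}.
\]
\end{itemize}

We call a subspace $\Lambda$ with $W_0\subseteq\Lambda\subseteq W_1$ \emph{opposite} if $\dim\Lambda/W_0=g$ and $h\le0$ on $\Lambda/W_0$. The opposite subspaces form a compact set, which contains every $\Lambda_b$. Since $h$ is positive on holomorphic differentials, a dimension count gives $H=\calF_b\oplus\Lambda$ for every opposite $\Lambda$. We denote by $Y_b^\Lambda$ the projection onto $\calF_b$ along $\Lambda$. It depends continuously on $\Lambda$.

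\section{Periods along a stretching ray}\label{sec:ray}
This section does not involve $M$. We consider a system in which each $\nu_j$ is the restriction of area to an invariant set $A_j$, the sets being pairwise disjoint. A \emph{stretching ray} $(X_s)_{s\ge0}$ with \emph{speed} $\tau$ is a family of one of two kinds:
\begin{itemize}
\item[(a)] $X_s=X_{s\tau}$, where $\Im\tau_j>0$ for all $j$. We put $A:=\bigcup A_j$.
\item[(b)] $X_s=\left(\begin{smallmatrix}1&0\\0&1+s\end{smallmatrix}\right)X$, the system is the horizontal one, and $\tau=(i,\dots,i)$. We put $A:=X\setminus P$.
\end{itemize}
We also regard $\tau$ as a function on $A$, equal to $\tau_j$ on $A_j$ in case (a) and to $i$ in case (b). In both cases $dx+(i+s\tau)dy$ is of type $(1,0)$ on $X_s$ almost everywhere on $A$, and the complex structure off $A$ is unchanged. The identity map $X\to X_s$ is $K_s$-quasiconformal. As $\tau$ takes finitely many values, all with $\Im\tau>0$, we have $K_s=O(s)$ as $s\to\infty$.

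Let $\|\cdot\|_s$ be the $L^2$-norm of $1$-forms on $X_s$, so that $\|\cdot\|_0^2\le K_s\|\cdot\|_s^2$. We write $e=e'+e''$ for the decomposition into types $(1,0)$ and $(0,1)$ on $X_s$, and define $\calF_s$, $\Lambda_s$, $Y_s^\Lambda$ as above.

\begin{prop}\label{prop:limit}
If $\Lambda$ is an opposite subspace containing all the $\beta_j$, then $\frac1sY_s^\Lambda\to N(\tau)$ as $s\to\infty$.
\end{prop}

The idea is to represent $v+sN(\tau)v$ by a form that is almost holomorphic on $X_s$. The next lemma handles the residues. Choose coordinate disks $D_p=\{|z|<1\}$ around the poles, with closures disjoint from each other, from $Z$, and from the closures of the $R_j$. At a simple pole we take $z$ so that $\omega$ is a multiple of $dz/z$. Let $X^\circ$ be the complement of the closed disks. We write $\delta_q$ for the Dirac mass at $q$.

\begin{lm}\label{lm:pole}
Let $\rho$ be a probability measure supported in $\{|z|\le r\}\subset D_p$, where $0<r<1$. There is an integrable $1$-form $\zeta$ on $X_s$, vanishing outside $D_p$, with
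\[
d\zeta=\delta_p-\rho,\qquad\|\zeta''\|_s^2\le\frac{\pi K_s}{4\log(1/r)} .
\]
\end{lm}
\begin{proof}
By averaging, it suffices to treat $\rho=\delta_q$. Let $w$ map $D_p\subset X_s$ conformally onto the unit disk, with $w(p)=0$, and put $w_q:=w(q)$. Define
\[
\zeta:=\frac1{2\pi i}\,d\log\frac{w(1-w_q\bar w)}{w-w_q}
\]
on $D_p$, and $\zeta:=0$ elsewhere. The fraction equals $1$ for $|w|=1$. So near $\partial D_p$ its logarithm, extended by zero, is of class $W^{1,2}$, and $d\zeta=\delta_p-\delta_q$. Since $2\pi i\,\zeta''=d\log(1-w_q\bar w)$, expanding in a power series gives
\[
\|\zeta''\|_s^2=\frac1{\pi}\log\frac1{\sqrt{1-|w_q|^2}} .
\]
The modulus $\kappa(t)$ of the Gr\"otzsch ring satisfies $\kappa(t)\ge\log(1/t)$ and $\kappa(t)\kappa(\sqrt{1-t^2})=\pi^2/4$. The quasiconformal Schwarz lemma gives $\kappa(|w_q|)\ge\kappa(r)/K_s$; see \cite[II.2, II.3]{LV}. Hence $\|\zeta''\|_s^2\le\pi/(4\kappa(|w_q|))\le\pi K_s/(4\log(1/r))$.
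\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Fix $v\in H$, with period $v_p$ around $p\in P$. Let $\varphi_s$ be the differential on $X_s$ with at most simple poles at $P$ and class $Y_s^\Lambda v$. Its period around $p$ is also $v_p$, because $\Lambda\subseteq W_1$. Fix $\varepsilon>0$ and put $r:=\exp(-1/\varepsilon^2)$. Below, $c$ denotes constants independent of $s$ and $\varepsilon$.

\smallskip
\emph{Step 1: averaging along the flow.}
Represent $v$ by a smooth closed form on $X\setminus P$ that vanishes near $Z$ and equals $v_p\,d\arg z/2\pi$ on $D_p$. Multiply it by a monotone radial cutoff, equal to $0$ near the poles and to $1$ outside the disks $\{|z|<r\}$. This gives a smooth form $\alpha$ on $X$ with $d\alpha=\sum v_p\rho_p$, where $\rho_p$ is a probability measure on $\{|z|\le r\}$.

Let $f$ be the orthogonal projection of $\alpha_x\in L^2(A,dx\,dy)$ to the flow-invariant functions. On $A_j$ we have $f=\lambda_j(v)/|\nu_j|$. This follows from ergodicity if $\nu_j$ is aperiodic, and from $\alpha$ being closed on $R_j$ if it is periodic. In case (b) there are further pieces. On a free component $f=0$, since by Poincar\'e recurrence it has no invariant subset of finite positive area. On a half-infinite cylinder, $f$ is the average of $\alpha_x$ over the closed leaves.

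Put $\eta:=\tau f\,dy$ on $A$ and $\eta:=0$ elsewhere. This form is closed, has continuous local primitives, and vanishes near $P$. Its restriction to $X^\circ$ does not depend on $\varepsilon$. The part of $\eta$ on a half-infinite cylinder is the differential of a function vanishing on $Z$. Therefore $\eta$ has class $N(\tau)v$.

Suppose that a function in $L^2(A)$ is orthogonal to $u_x$ for all $u\in C_c^\infty(X\setminus(Z\cup P))$. Extended by zero, it has vanishing distributional $x$-derivative on each $R_j$ in case (a), and on $X\setminus(Z\cup P)$ in case (b). So it is invariant. It follows that $\alpha_x-f$ lies in the closure of the functions $u_x$, and we can choose $u$ such that $a:=\alpha-du$ satisfies
\[
\|a_x-f\|_{L^2(A)}\le\varepsilon .
\]

\smallskip
\emph{Step 2: an almost holomorphic form.}
On $A$ we have
\[
a+s\eta=a_x\big(dx+(i+s\tau)dy\big)+\big(a_y-ia_x+s\tau(f-a_x)\big)dy .
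\]
The first term is of type $(1,0)$. For any function $\psi$ on $A$,
\[
\|\psi\,dy\|_s^2=\int_A\frac{|\psi|^2}{1+s\Im\tau}\,dx\,dy .
\]
Hence $\|(a+s\eta)''\|_s\le3\|a\|_0+c\,\varepsilon\sqrt s$. Let $\zeta_p$ be given by Lemma~\ref{lm:pole} for $\rho_p$, and put $\alpha_s:=a+s\eta+\sum v_p\zeta_p$. For $s\ge1$,
\begin{equation}\label{eq:small}
\|\alpha_s''\|_s\le3\|a\|_0+c\,\varepsilon\sqrt s .
\end{equation}
The identities $da=\sum v_p\rho_p$ and $d\eta=0$ hold against all continuous test functions of class $W^{1,2}$. This class is preserved by quasiconformal maps, so they hold on $X_s$. Thus $d\alpha_s=\sum v_p\delta_p=d\varphi_s$ as currents on $X_s$.

\smallskip
\emph{Step 3: convergence in $L^2$.}
The form $e:=\varphi_s-\alpha_s$ is closed on the compact surface $X_s$, and $e''=-\alpha_s''$. Write $e$ as a harmonic form plus the differential of a distribution $\psi$. Then $\bar\partial\psi\in L^2$, so $\psi\in W^{1,2}$ by elliptic regularity. Consequently $e\in L^2$ and
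\[
\|e'\|_s^2-\|e''\|_s^2=h([e],[e]).
\]
On $X^\circ$ the periods of $e$ are those of $(Y_s^\Lambda v-v)-sN(\tau)v$, which lies in $\Lambda$. As $H'$ injects into $H^1(X^\circ;\CC)$, we get $[e]\in\Lambda/W_0$, and so $\|e\|_s^2\le2\|\alpha_s''\|_s^2$. By \eqref{eq:small} and $K_s=O(s)$,
\[
\limsup_{s\to\infty}\tfrac1s\|e\|_0\le c\,\varepsilon .
\]
On $X^\circ$ we have $\varphi_s/s-\eta=(e+a)/s$, and the left side does not depend on $\varepsilon$. Hence $\varphi_s/s\to\eta$ in $L^2(X^\circ)$, for the complex structure of $X$.

\smallskip
\emph{Step 4: convergence of periods.}
To control the relative periods we need pointwise convergence of primitives. On a coordinate disk $U\subset X^\circ$, let $\psi_s$ and $\psi_\infty$ be the continuous primitives of $\varphi_s/s$ and $\eta$ with mean zero. Then $\psi_s\to\psi_\infty$ in $W^{1,2}(U)$.

Fix a point of $U$ and a small $t>0$. By the Courant--Lebesgue lemma, some circle about this point, of radius between $t$ and $\sqrt t$, has the property that the oscillation of $\psi_s$ on it is at most $c\|d\psi_s\|_{L^2(U)}/\sqrt{\log(1/t)}$. Since $\psi_s$ is holomorphic on $X_s$, the maximum principle gives the same bound inside the circle. So the $\psi_s$ are equicontinuous for large $s$, and converge to $\psi_\infty$ locally uniformly. Thus the integral of $\varphi_s/s$ along any path in $X^\circ$ converges to that of $\eta$, which means that $\frac1sY_s^\Lambda v\to N(\tau)v$.
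\end{proof}

\section{The monodromy argument}\label{sec:mono}
We now use that $M$ is algebraic.

\begin{lm}\label{lm:fixed}
Let $\Lambda$ be in the closure of $\{\Lambda_c:c\in\widetilde B\}$. Then $Y_b^\Lambda-Y_{b'}^\Lambda\in\frg$ for all $b,b'\in\widetilde B$.
\end{lm}
\begin{proof}
By continuity and taking differences, it suffices to show that $\xi:=Y_b^{\Lambda_c}-Y_c^{\Lambda_c}$ lies in $\frg$ for all $b,c$.

The marked points are labeled, so $G$ acts trivially on $W_0$ and on $H/W_1$. By (H1), $G$ is then an extension of a semisimple group by a unipotent one, and has no non-trivial characters. By Chevalley's theorem, $G$ is the stabilizer of a line in some $E$ as in (H2), and it must fix this line pointwise. It is therefore enough to show that $\xi$ kills $E^G=E^\Gamma$.

Placing $\calF_c$ in degree $1$ and $\Lambda_c$ in degree $0$ induces a grading $E=\bigoplus E_c^p$. By (H2) and (H3), $E^\Gamma$ is a graded subspace, and its Hodge filtration is the same at $b$ and at $c$. The map $\xi$ kills $\Lambda_c$ and takes values in $\Lambda_c$, so it has degree $-1$. Moreover $\exp\xi=1+\xi$ carries $\calF_c$ to $\calF_b$, and hence $F_c^pE$ to $F_b^pE$.

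Let $t\in E^\Gamma\cap E_c^p$. Then $t\in F_b^pE$, so $\exp(-\xi)t\in F_c^pE$. The component of this vector in degree $p-1$ is $-\xi t$, which must therefore vanish.
\end{proof}

\begin{prop}\label{prop:mono}
If a stretching ray with speed $\tau$ lifts to $B$, then $N(\tau)\in\frg$.
\end{prop}
\begin{proof}
Lift the ray to $\widetilde B$, and let $\Lambda$ be the limit of $\Lambda_s$ along some sequence $s\to\infty$. It is an opposite subspace. We claim that it contains every $\beta_j$.

The $\beta_j$ are bounded forms carried by disjoint sets, so the $[\beta_j]$ span a real isotropic subspace. Extend it to a real Lagrangian, and let $\Lambda'\subseteq W_1$ be the preimage of its complexification. Then $\Lambda'$ is opposite and contains the $\beta_j$. For $v\in W_1$ we have $Y_s^{\Lambda'}v\in\calF_s\cap W_1$, so the conjugate of this vector lies in $\Lambda_s$. Dividing by $s$ and applying Proposition~\ref{prop:limit} gives $\overline{N(\tau)v}\in\Lambda$. By Lemma~\ref{lm:positive}, $\beta_j\in N(\tau)W_1+W_0$. Since $\beta_j$ is real and $W_0\subseteq\Lambda$, the claim follows.

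Proposition~\ref{prop:limit} now applies to $\Lambda$ itself. Together with Lemma~\ref{lm:fixed} it gives
\[
N(\tau)=\lim_{s\to\infty}\tfrac1s\big(Y_s^\Lambda-Y_0^\Lambda\big)\in\frg.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
If $N(\tau)\in\frg$, then $N(\tau)\omega\in V$, so $\tau\in T$ by \eqref{eq:Nomega}. For the converse, the vectors with all $\Im\tau_j>0$ form a non-empty open subset of $T$, so they span $T$. It suffices to treat one such $\tau$. By Lemma~\ref{lm:lift}, the path $X_{s\tau}$, $s\ge0$, lifts to $B$.

To remove singular measures, we move the base point to $X_\tau$. This changes neither the flows on the $R_j$, nor the $\nu_j$, $\beta_j$ and $\lambda_j$. The area measure of $X_\tau$ is that of $X$ plus $\sum(\Im\tau_j)\nu_j$. Hence there are constants $c_j>0$ and disjoint invariant sets $A_j$ such that $c_j\nu_j$ is the restriction of the new area to $A_j$. For the system $(c_j\nu_j)$, the path $X_{(1+s)\tau}$ is a stretching ray of kind (a) with speed $(\tau_j/c_j)$, and its operator \eqref{eq:N} is the original $N(\tau)$. By Proposition~\ref{prop:mono}, $N(\tau)\in\frg$.
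\end{proof}

\section{The twist space and the deformation theorem}\label{sec:twist}
We first record a consequence of (H1). The subspace $V'\subseteq H'$ is $G$-invariant, so it has a $G$-invariant complement. Therefore
\begin{equation}\label{eq:split}
(NH')\cap V'=NV'\qquad\text{for every }N\in\frg .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(1) For $v\in V$ put $\ell_j(v):=\lambda_j(v)/\lambda_j(\omega)$. If $\tau\in T$, then $N(\tau)$ preserves $V$ by Theorem~\ref{thm:mono}, so
\begin{equation}\label{eq:module}
N(\tau)v=\sum_j\ell_j(v)\,\tau_je^{i\theta_j}\beta_j\in V .
\end{equation}
Thus $T$ is stable under coordinatewise multiplication by the vectors $(\ell_j(v))_j$, $v\in V$. Two measures are $M$-proportional exactly when $\ell_i=\ell_j$ on $V$. Hence these vectors generate the algebra of all vectors that are constant on each class, and $T=\bigoplus T_\calC$.

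Both $\frg$ and the map $\tau\mapsto N(\tau)$ are defined over $\RR$. By Theorem~\ref{thm:mono} so is $T$, and hence each $T_\calC$. If $\tau\in T$ has all $\Im\tau_j>0$, the $\calC$-component of $\Im\tau$ is the required positive vector.

\smallskip
(2) Let $\gamma_j$ be the core curve of the $j$-th cylinder, and $\gamma_j^*\in H$ its dual integral class. The $j$-th term of \eqref{eq:N} is $\md_j\tau_j\,v(\gamma_j)\gamma_j^*$, where $\md_j$ is height divided by circumference. The claim follows from Theorem~\ref{thm:mono}, as $\frg$ is defined over $\QQ$.

\smallskip
(3) Let $\calC$ be any class for the moment. Take $\tau\in T_\calC$ positive on $\calC$, and put $N:=N(\tau)\in\frg$ and $\sigma:=[N\omega]$. Let $L\subseteq H'$ be the span of the $[\beta_j]$, $j\in\calC$. By Lemma~\ref{lm:positive}, applied to the subsystem $\calC$, we have $L=NH'$. By \eqref{eq:module} we have $NV\subseteq\CC N\omega$. Since $\sigma\in L\cap V'$, equation \eqref{eq:split} yields
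\begin{equation}\label{eq:line}
L\cap V'=NV'=\CC\sigma .
\end{equation}

Now suppose that $\calC$ contains an aperiodic measure. Let $L_{\rm per}\subseteq L$ be spanned by the classes of the periodic measures in $\calC$. By Lemma~\ref{lm:rational}, $\sigma\notin L_{\rm per}$, and every rational class in $L$ lies in $L_{\rm per}$. In particular $\sigma\ne0$ and $L_{\rm per}\cap V'=0$.

By \eqref{eq:line} there are an irreducible $G$-submodule $U\subseteq V'$ and $u\in U$ with $Nu\neq0$. The $\lambda_j$, $j\in\calC$, are proportional on $V$, so none of them vanishes on $u$. By Lemma~\ref{lm:positive}, $h(Nu,u)\neq0$. So the $\Gamma$-invariant form $h$ is non-zero on $U$, and hence non-degenerate on $U$. Let $\pi\colon H'\to U$ be the $h$-orthogonal projection. It commutes with $\Gamma$, so it is a complex linear combination of rational endomorphisms $\pi_l$ of $H'$ that commute with $\Gamma$. Each $\pi_l$ commutes with $N$, and thus preserves $L$.

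Assume that $\calC$ also contains a cylinder $\nu_j$. Each $\pi_l[\gamma_j^*]$ is a rational class in $L$, so it lies in $L_{\rm per}$. Hence $\pi[\gamma_j^*]\in L_{\rm per}\cap V'=0$. But $h(u,[\gamma_j^*])$ is a non-zero multiple of $\lambda_j(u)\neq0$, a contradiction.

So all measures in $\calC$ are aperiodic, and their classes $[\beta_j]$ are linearly independent by Lemma~\ref{lm:rational}. Thus $\tau'\mapsto[N(\tau')\omega]$ embeds $T_\calC$ in the line \eqref{eq:line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
As $F$ runs over the defining equations, the vectors $(e^{i\theta_j}\beta_j(F))_j$ form exactly the annihilator of $T$ in $\CC^k$. The support of such a vector is the set of measures that $F$ crosses. By Theorem~\ref{thm:structure}(1), the annihilator is a direct sum of subspaces supported on the classes. So every minimal non-empty support lies in one class, which proves the first statement.

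If a class contains an aperiodic measure, then all its measures are aperiodic and $T_\calC$ is spanned by one vector with no zero entry on $\calC$. Every two-element subset of $\calC$ is then the support of a vector in the annihilator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
As $V$ is real, it contains $\Re\omega$ and $\Im\omega$. By Lemma~\ref{lm:lift}, the stretching ray of kind (b) lifts to $B$. Proposition~\ref{prop:mono} gives $N(i,\dots,i)\in\frg$, so $(i,\dots,i)\in T$ and the horizontal system is stretchable. By Theorem~\ref{thm:structure}(1), $T$ contains the indicator vector of each class. Let $\tau$ be $s+i(e^t-1)$ times this vector. Lemma~\ref{lm:lift}, applied to the path $X_{u\tau}$ for $0\le u\le1$, shows that $X_\tau\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
Here $W_1=H$, so $V'$ is the image of $V$. The image of $T_\calC$ is $\CC\sigma$ by \eqref{eq:line}, and $\sigma=N[\omega]\neq0$ by Lemma~\ref{lm:positive}. This proves (1).

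For (2), let $\lambda:=(\lambda_j)_j\colon H'\to\CC^k$. Let $\Pi\subseteq\CC^k$ consist of the vectors $(x_j)$ such that $x_j/\lambda_j(\omega)$ is constant on each class. Its annihilator is spanned by the pairwise proportionalities. Taking annihilators, it suffices to show that
\[
\lambda(V')=\lambda(H')\cap\Pi .
\]
The inclusion $\subseteq$ is clear. Conversely, let $u\in H'$ with $\lambda(u)\in\Pi$, and take $\tau\in T$ with all entries positive. Then $N(\tau)u$ is a linear combination of the classes $[N(\tau_\calC)\omega]$, where $\tau_\calC\in T_\calC$ are the components of $\tau$. So $N(\tau)u\in V'$. By \eqref{eq:split} there is $v\in V'$ with $N(\tau)(u-v)=0$, and Lemma~\ref{lm:positive} gives $\lambda(u)=\lambda(v)$.
\end{proof}

\section{Boundary points and counterexamples}\label{sec:examples}

\begin{rem}[Horizontal nodes are stretchable]\label{rem:BDG}
Suppose that $(X,\omega)$ is close to a boundary point of $M$, as in \cite{BDG}, and write $\gamma_e$ for the vanishing cycles. The plumbing regions of the horizontal nodes contain disjoint flat cylinders with cores $\gamma_e$. For this system, being $M$-cross-related has the same meaning here and there.

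The monodromy around a disk through the boundary point gives
\[
\sum_en_e\langle F,\gamma_e\rangle\int_{\gamma_e}\omega=0
\]
for all defining equations $F$, where the $n_e>0$ are the vanishing orders of the plumbing parameters \cite[Prop.~3.1]{BDG}. The contribution of the vertical nodes is a combination of the expressions $R_i(F)$ in \cite[(3.4)]{BDG}. These are shown there to vanish, without using \cite[Thm.~1.1]{BDG}. The remaining sum over horizontal nodes says that the positive vector $(n_e/\md_e)_e$ lies in $T$. Multiplying it by $i$ shows that the system is stretchable.
\end{rem}

\begin{exa}[Stretchability cannot be dropped]\label{exa:triangle}
Take a triangle $\Delta\subset\CC$ and its negative $-\Delta$. Join each side of $\Delta$ to the parallel side of $-\Delta$ by a cylinder whose boundary circles are these two sides. This gives a surface in $\Omega\mathcal M_{2,2}(1,1)$ with three disjoint cylinders, and we may choose all its periods in $\ZZ[i]$. It then lies in a locus $M$ of torus covers, which is a linear subvariety with
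\[
V=\CC\Re\omega\oplus\CC\Im\omega\oplus W_0 .
\]
The cores $\gamma_1,\gamma_2,\gamma_3$ bound a pair of pants containing one zero, so $W_0$ is spanned by $\gamma_1^*+\gamma_2^*+\gamma_3^*$. The $\gamma_j^*$ are independent in $H$, as one sees by evaluating on saddle connections across the cylinders.

Any combination of the $\gamma_j^*$ vanishes on $\gamma_1$ and $\gamma_2$, whose periods are independent over $\RR$. So such a combination lies in $V$ only if it lies in $W_0$. Hence $T$ is spanned by one vector with three non-zero entries, and all three cylinders are $M$-cross-related. No two of them are $M$-proportional, since $\GL^+(2,\RR)$ preserves $M$ and changes the ratio of two non-parallel periods.
\end{exa}

\begin{exa}[Weights are needed for complex coefficients]\label{exa:torus}
Consider $\omega=c\,dz/z$ on $\mathbb P^1$, with marked points $z_0,\dots,z_k\in\CC^*$, and put $q_j:=z_j/z_{j-1}$. The period coordinates are $2\pi ic$ and the $c\log q_j$. So the condition that $(q_j)$ lie in a given translate of an algebraic subtorus $S\subseteq(\CC^*)^k$ defines a linear subvariety $M$.

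At a point where all $|q_j|>1$, the annuli between consecutive marked points are $M$-proportional cylinders of moduli $\md_j=\log|q_j|/2\pi$. In the coordinates $\md_j\tau_j$, the twist space is the Lie algebra of $S$. Thus every rational subspace containing a positive vector occurs in Theorem~\ref{thm:structure}(2).

For $k=2$ and $M=\{q_1=2q_2\}$, the space $T$ is spanned by $(1/\md_1,1/\md_2)$ and does not contain $(1,1)$. So the deformation in Theorem~\ref{thm:real} can leave $M$ when the coefficients are not real, even for a stretchable system.
\end{exa}

\end{document}
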